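\documentclass[oneside,12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Condition}
\newtheorem{nota}[thm]{Notation}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{On Adiabatic Pair Creation: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pickl and D\"urr proved that a bound state of the Dirac operator
which is lifted adiabatically into the positive continuum escapes
with probability one, so that a pair is created. Their proof rests on
uniform bounds for the generalized eigenfunctions of nearly critical
Dirac operators and on an adiabatic theorem without a gap. We give a
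short proof which needs neither. Its decay estimates concern the free
Dirac operator only. Apart from basic operator theory we quote just
the RAGE theorem and Rellich's uniqueness theorem. The argument also
allows for a resonance at the spectral edge and for further bound
states in the gap.
\end{abstract}

\tableofcontents

\section{Introduction}

A strong electric potential which is switched on and off slowly can
carry a state of the Dirac sea across the spectral gap and release it
into the positive continuum. If the particle has gone by the time the
potential weakens, an electron and a hole remain. This adiabatic (or
spontaneous) pair creation goes back to Beck, Steinwedel and
S\"u\ss mann \cite{beck} and to Gershtein and Zeldovich \cite{gersh}.
Nenciu made it a mathematical problem \cite{nenciu1} and solved it
for a switching function with a small jump at the critical time
\cite{nenciu2}; see also Prodan \cite{prodan}. The problem without a
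jump was solved in Pickl's thesis \cite{diss} and by Pickl and D\"urr
\cite{PD}. Later Cornean, Jensen, Kn\"orr and Nenciu \cite{CJKN}
treated the analogous question for a simpler model, a quantum dot
weakly coupled to a scattering channel, and gave an outlook on the
Dirac case. Other models are studied in \cite{CJN,fedotov}. For the
Dirac equation we know of no complete proof besides those of
\cite{diss,PD}.

We use units in which $\hbar=c=m=1$. On the macroscopic time scale
the Dirac equation reads
\begin{equation}\label{dirac}
i\eps\,\partial_s\psi_s=D_{\mu(s)}\psi_s\,,\qquad D_\mu=D_0+\mu A\,,
\qquad D_0=-i\sum_{l=1}^3\alpha_l\partial_l+\beta\,.
\end{equation}
Here $A\ge0$ is a compactly supported scalar potential, $\mu(s)$ is
the switching function, and $\eps\to0$ is the adiabatic limit. As
$\mu(s)$ grows, an eigenvalue $E(s)$ travels through the gap $(-1,1)$.
It reaches the upper edge at $s=0$ and disappears. When the potential
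is switched off the eigenvalue comes back, and one has to show that
the particle is not recaptured. The difficulty is that the particle
is released with almost no kinetic energy, just when the resolvent of
$D_{\mu(s)}$ is most singular at the edge.

In \cite{PD} this singularity is analyzed in detail. The eigenspaces
and their derivatives are followed up to the edge. The wavefunction
is then expanded in generalized eigenfunctions of $D_\mu$, whose
momentum derivatives of all orders are bounded, uniformly near
criticality, in the separate paper \cite{gef}. The resulting decay
estimates for frozen potentials are finally transferred to the true
evolution.

We shall not determine how fast the bound state decays. We use that
it decays on time average, which is a soft fact, and that slow waves
in three dimensions hardly feel a potential of compact support. This
suffices for the theorem. It does not give the rates in $\eps$ which
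appear in the intermediate lemmas of \cite{PD}.

Section \ref{result} states the result and Section \ref{skeleton}
explains the plan of the proof.

\section{The Result}\label{result}

\begin{nota}
We work in $L^2=L^2(\R^3,\mathbb{C}^4)$ and write $\|\cdot\|$ for the
norm of vectors and of operators. We put
\[
H(s):=D_{\mu(s)}\,,\qquad B:=\sqrt A\,,\qquad
V(s):=e^{-isD_0/\eps}\,,\qquad
P_\lambda:=\mathbf{1}_{[1,1+\lambda]}(D_0)\,.
\]
The propagator of (\ref{dirac}) is $U(s,u)$, and $P^+$ is the
projector onto the positive spectral subspace of $D_0$. The
dependence on $\eps$ is often suppressed. Constants $C,c>0$ may
change from line to line. They never depend on $\eps$, on the energy
scales $\lambda,\Lambda$, or on running time variables.
\end{nota}

\begin{con}\label{cond}\leavevmode
\begin{itemize}
\item[(i)] $A:\R^3\to[0,\infty)$ has compact support, and $A$ and
$\nabla A$ are bounded.
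\item[(ii)] For each $\mu\in[0,1]$ the operator $D_\mu$ has at most
one eigenvalue, of any multiplicity, and $1$ is an eigenvalue of
$D_1$.
\item[(iii)] The switching function is in $C^1(\R,\R)$, vanishes
outside an interval $[s_i,s_f]$, and satisfies $\mu(0)=1$ and
$\mu'(0)>0$.
\end{itemize}
\end{con}

This is Condition 2.2 of \cite{PD}, except that we do not exclude a
resonance of $D_1$. As in \cite{PD}, the initial state is taken on
the eigenvalue curve which arrives at the upper edge at the first
critical time $s=0$. We spell this out (see also Remark
\ref{reading}).

\begin{defn}\label{over}
Let $s_0\in(s_i,0]$. A normalized eigenvector of $H(s_0)$ is an
\emph{overcritical bound state} if, for all $s\in[s_0,0)$, we have
$0\le\mu(s)<1$ and $H(s)$ has an eigenvalue in $(-1,1)$. For $s_0=0$
this is no restriction.
\end{defn}

\begin{thm}[Decay of the Bound States, {\cite[Theorem 2.4]{PD}}]
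\label{main}
Assume Condition \ref{cond}. Let $\Phi$ be an overcritical bound
state of $H(s_0)$ and let $\psi^\eps_s=U(s,s_0)\Phi$. Then
\begin{equation}\label{weak}
\lim_{\eps\to0}\langle\psi^\eps_s,\chi\rangle=0
\qquad\text{for all }s>0\text{ and all }\chi\in L^2\,.
\end{equation}
\end{thm}

\begin{cor}[Adiabatic Pair Creation]\label{pair}
For all $s>0$, and in particular for $s>s_f$, this solution satisfies
$\lim_{\eps\to0}\langle\psi^\eps_s,P^+\psi^\eps_s\rangle=1$.
\end{cor}

The companion statement in \cite{PD}, that the solution lies in the
sea for $s<s_i$, is obtained there from the adiabatic theorem
independently of (\ref{weak}). We do not discuss it.

Both results follow from the next theorem, which says that the
particle ends up with positive energy and vanishing momentum.

\begin{thm}[Concentration at the Edge]\label{edge}
Let $A$ satisfy Condition \ref{cond}\,(i), let $\mu\in C^1(\R,\R)$ be
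bounded with $\mu'(0)>0$, and let $s_0\le0$. Assume:
\begin{itemize}
\item[(a)] $H(0)$ has no spectrum in $(1-2\gamma,1)$ for some
$\gamma\in(0,1)$.
\item[(b)] $E:[s_0,0]\to\R$ is continuous and $E(0)=1$. For $s<0$,
$E(s)$ lies in $(-1,1)$ and is an eigenvalue of $H(s)$ whose
multiplicity does not depend on $s$.
\end{itemize}
Let $H(s_0)\Phi=E(s_0)\Phi$, $\|\Phi\|=1$, and
$\psi^\eps_s=U(s,s_0)\Phi$. Then for all $\sigma>0$ and all
$\lambda_0>0$
\begin{equation}\label{conc}
\lim_{\eps\to0}\ \sup_{s\ge\sigma}\|(1-P_{\lambda_0})\psi^\eps_s\|=0\,.
\end{equation}
\end{thm}

For $s_0<0$ it does not matter here whether the curve ends in an
eigenvalue or in a resonance of $H(0)$. The second possibility is
excluded in \cite{PD} and is named as an open case in \cite{CJKN}.

We use the following basic facts without further comment
\cite{thaller}. Each $D_\mu$ is self-adjoint on the Sobolev space
$W^{1,2}$ and has essential spectrum $(-\infty,-1]\cup[1,\infty)$.
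The product of $B$ with a resolvent of $D_\mu$ is compact. The
unitary $U(s,u)$ preserves $W^{1,2}$ and is strongly differentiable
there. The operator $D_0$ has no eigenvalues, so $P_\lambda\to0$
strongly as $\lambda\to0$. Finally, for self-adjoint $H,W$ and
numbers $w_\pm$ with $w_-\le W\le w_+$,
\begin{equation}\label{gap}
\operatorname{spec}H\cap(x,y)=\emptyset\quad\Longrightarrow\quad
\operatorname{spec}(H+W)\cap(x+w_+,\,y+w_-)=\emptyset\,,
\end{equation}
because $\|W-\frac12(w_++w_-)\|\le\frac12(w_+-w_-)$.

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{pair},
given Theorem \ref{edge}]
By Condition \ref{cond}\,(ii), $D_1$ has no spectrum in $(-1,1)$.
This gives (a). For $s\in[s_0,0]$ let $E(s)$ be the only eigenvalue
of $H(s)$. For $s<0$ it is discrete and cannot split, so it is
continuous and has constant multiplicity. By (\ref{gap}),
$E(s)\ge1-(1-\mu(s))\|A\|_\infty$, so $E(s)\to1=E(0)$ as
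$s\uparrow0$. This gives (b). Now
\[
|\langle\psi^\eps_s,\chi\rangle|\le
\|(1-P_{\lambda_0})\psi^\eps_s\|\,\|\chi\|+\|P_{\lambda_0}\chi\|\,.
\]
Letting first $\eps\to0$ and then $\lambda_0\to0$ gives (\ref{weak}).
The corollary follows from $P_{\lambda_0}\le P^+$.
\end{proof}

\begin{rem}\label{reading}
In \cite[Theorem 2.4]{PD} the vector $\Phi$ is simply called a bound
state. Definition \ref{over} records the setting of that paper (see
its introduction and Figure 1) and is what its proof uses: Lemma 7.1
there assumes an energy above $-1$, and its proof begins by applying
the adiabatic theorem along the curve up to an arbitrary negative
time.

One may still ask what happens if $\mu$ oscillates in $[0,1)$ so that
the curve leaves the gap at a first time $s_*\in(s_0,0)$. If
$\mu'(s_*)\ne0$, then (\ref{weak}) remains true. For $\mu'(s_*)>0$
the proof just given applies with the time origin moved to $s_*$. For
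$\mu'(s_*)<0$ it applies after charge conjugation, which reverses
energies and replaces $\mu$ by $-\mu$ in (\ref{dirac}). In this
second case the particle ends in the negative subspace, so the pair
creation statement does need the convention of Definition \ref{over}.
Initial states of energy $-1$, and curves with $s_*<0$ and
$\mu'(s_*)=0$, are treated neither in \cite{PD} nor here.
\end{rem}

\section{Skeleton of the Proof}\label{skeleton}

From now on the assumptions are those of Theorem \ref{edge}. Times of
the form $t=s/\eps$ are called microscopic. The proof has two parts.

\begin{enumerate}
\item[(1)] \emph{The particle leaves the potential with energy close
to $1$.}
\begin{enumerate}
\item[(1.1)] The spread of the energy around $1$ changes at a rate
bounded by the part of the wavefunction near the potential. In
particular it changes little during a short macroscopic time. So the
adiabatic theorem with a gap is enough to reach $s=0$ (Section
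\ref{before}).
\item[(1.2)] For small $s>0$ there are no eigenvalues near $1$
(Section \ref{spectral}). By the RAGE theorem a state with energy
near $1$ is then away from the potential most of the time, and by
(1.1) its energy stays near $1$. Gronwall's inequality closes this
loop (Section \ref{short}).
\end{enumerate}
\item[(2)] \emph{The particle does not return.}
\begin{enumerate}
\item[(2.1)] A free wave of kinetic energy about $\lambda$ which
starts in the support of $A$ has left it after a microscopic time
$t\gg\lambda^{-1}$ (Lemma \ref{decay}).
\item[(2.2)] Waves of kinetic energy at most $\lambda$ move almost
freely during the longer time $\lambda^{-9/8}$, even if the potential
passes through criticality meanwhile (Lemma \ref{slow}). This is the
main new step.
\item[(2.3)] We cut the wavefunction into dyadic energy shells and
regard $A\psi_s$ as a source. By (2.2), what was emitted into the
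shell $\lambda$ during the last $\lambda^{-9/8}$ units of time is
negligible. By (2.1), what was emitted earlier never meets the
potential again (Section \ref{long}).
\end{enumerate}
\end{enumerate}

Several ingredients are borrowed. Freezing the potential, cutting off
small momenta, integrating by parts in the energy and concluding by
Cook's method all occur in \cite{PD}. Combining the RAGE theorem with
Cook's method is the idea of Enss \cite{enss}, and RAGE arguments for
slowly varying Hamiltonians were used by Fishman and Soffer
\cite{FS}. The operator $K$ below is the usual Birman--Schwinger
operator at the threshold, see \cite{JK,klaus}.

We quote two classical theorems.

\medskip\noindent\textbf{RAGE theorem} (\cite[Theorem 5.8]{CFKS}, see
also \cite[Theorem XI.115]{RS}). \emph{Let $H$ be self-adjoint, let
$P_c$ be the projector onto the orthogonal complement of its
eigenvectors, and let $Z$ be compact. Then}
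\[
\lim_{T\to\infty}\ \sup_{\|\phi\|\le1}\ \frac1T\int_0^T
\|Ze^{-itH}P_c\phi\|\,dt=0\,.
\]

\noindent\textbf{Rellich's theorem} (\cite{rellich}). \emph{Let
$k>0$. A square integrable solution of $-\Delta u=k^2u$ in the
exterior of a ball in $\R^3$ vanishes there.}

\section{The Spectral Edge}\label{spectral}

For $0<\lambda\le\frac12$ let $R_\lambda:=(D_0-1+\lambda)^{-1}$.

\begin{lem}[The Free Resolvent]\label{free}
There is a compact self-adjoint operator $K$ such that for
$0<\lambda\le\frac12$
\[
\|BP_\lambda\|\le C\lambda^{3/4}\,,\qquad
\|R_\lambda B\|=\|BR_\lambda\|\le C\lambda^{-1/4}\,,\qquad
\|BR_\lambda B-K\|\le C\lambda^{1/2}\,.
\]
\end{lem}

\begin{proof}
Let $f$ be a bounded Borel function supported in $[1,2]$. Then
$f(D_0)$ is the Fourier multiplier $f(E_p)\pi_+(p)$, where
\[
E_p=\sqrt{1+p^2}\,,\qquad
\pi_+(p)=\tfrac12\bigl(1+(\alpha\cdot p+\beta)/E_p\bigr)\,,
\]
and $\pi_+(p)$ is an orthogonal projector in $\mathbb{C}^4$. Bounding
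the norm by the Hilbert--Schmidt norm we get
\[
\|Bf(D_0)\|^2\le C\|A\|_1\int|f(E_p)|^2d^3p
\le C\int_0^1|f(1+\omega)|^2\,\omega^{1/2}d\omega\,.
\]
This gives the first bound. Since $\|R_\lambda(1-P_1)\|\le1$, it also
gives
\[
\|BR_\lambda\|^2\le
C+C\int_0^\infty\frac{\omega^{1/2}\,d\omega}{(\omega+\lambda)^2}
\le C\lambda^{-1/2}\,.
\]
The operators $BR_\lambda B$ are compact and self-adjoint. Their
derivative $-BR_\lambda^2B$ has norm
$\|BR_\lambda\|^2\le C\lambda^{-1/2}$, which is integrable at $0$.
Hence they have a norm limit $K$ as $\lambda\to0$, and the third
bound holds.
\end{proof}

\begin{lem}[The Spectrum near the Critical Time]\label{spec}
If $\sigma>0$ is small enough, then
\begin{itemize}
\item[(i)] for $|s|\le\sigma$ the spectrum of $1+\mu(s)K$ has
distance at least $c|s|$ from $0$;
\item[(ii)] for $0<s\le\sigma$ the operator $H(s)$ has no eigenvalue
in $(1-\gamma,\infty)$.
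\end{itemize}
\end{lem}

\begin{proof}
(i) At most one $\kappa\in\operatorname{spec}K$ satisfies
$1+\mu(0)\kappa=0$. It is nonzero, and since $\mu'(0)>0$ we have
$|1+\mu(s)\kappa|=|\kappa|\,|\mu(s)-\mu(0)|\ge c|s|$ for small $|s|$.
On the rest of $\operatorname{spec}K$ the numbers $|1+\mu(0)\kappa|$
have a positive lower bound, because $K$ is compact. The same then
holds for $|1+\mu(s)\kappa|$ if $|s|$ is small.

(ii) Take $\sigma$ so small that $0\le H(s)-H(0)\le\gamma$ for
$0\le s\le\sigma$. By (a) and (\ref{gap}), $H(s)$ has no spectrum in
$(1-\gamma,1)$. It remains to show that $H(s)u=zu$ with $z\ge1$
implies $u=0$. We write $\mu=\mu(s)$.

If $z=1$, then $u=\lambda R_\lambda u-\mu R_\lambda Au$. Apply $B$
and let $\lambda\to0$. Lemma \ref{free} gives $(1+\mu K)Bu=0$, so
$Bu=0$ by (i). Thus $D_0u=u$, and $u=0$.

If $z>1$, then $D_0u=(z-\mu A)u\in W^{1,2}$. Hence $u\in W^{2,2}$ and
\[
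(1-\Delta)u=D_0^2u=(z-\mu A)^2u+i\mu(\alpha\cdot\nabla A)u\,.
\]
So $|\Delta u|\le C|u|$, and $-\Delta u=(z^2-1)u$ outside a ball. By
Rellich's theorem $u$ has compact support. We finish with Carleman's
argument. Put $v=e^{\tau x_1}u$ with $\tau>0$. The Fourier transform
of $e^{\tau x_1}\Delta u$ is $(\tau^2-p^2-2i\tau p_1)\widehat v$.
With Poincar\'e's inequality this gives
\[
C\|v\|\ge\|e^{\tau x_1}\Delta u\|\ge2\tau\|\partial_1v\|
\ge c\tau\|v\|\,,
\]
where $C$ and $c$ do not depend on $\tau$. Taking $\tau$ large we
find $u=0$.
\end{proof}

It is enough to prove (\ref{conc}) for small $\sigma$. We fix
$\sigma$ as in Lemma \ref{spec}, and constants may from now on depend
on it.

\section{Propagation Estimates}\label{prop}

Fix a smooth function $\theta:\R\to[0,1]$ which equals $1$ on
$(-\infty,\frac12]$ and $0$ on $[1,\infty)$. The function
$g(\omega):=\theta(\omega)-\theta(2\omega)$ is supported in
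$[\frac14,1]$. We define the energy shells by
\[
Q_\lambda:=g\bigl((D_0-1)/\lambda\bigr)\,,\qquad\text{so that}\quad
Q_\lambda=Q_\lambda P_\lambda=P_\lambda Q_\lambda\,,\quad
\|Q_\lambda\|\le1\,.
\]

\begin{lem}[Free Waves Leave]\label{decay}
For $N\in\mathbb{N}$, $0<\lambda\le\frac12$ and $t>0$,
\[
\|Be^{-itD_0}Q_\lambda B\|\le C_N\,\lambda^{3/2}(\lambda t)^{-N}\,.
\]
\end{lem}

\begin{proof}
The operator $e^{-itD_0}Q_\lambda$ has the kernel
\[
(2\pi)^{-3}\int e^{-itE_p}e^{ip\cdot(x-y)}
g\bigl((E_p-1)/\lambda\bigr)\pi_+(p)\,d^3p\,.
\]
Substitute $E_p=1+\lambda\omega$. With $n\in S^2$ we have
\[
p=\lambda^{1/2}\sqrt{\omega(2+\lambda\omega)}\;n\,,\qquad
d^3p=\lambda^{3/2}\sqrt{\omega(2+\lambda\omega)}\,
(1+\lambda\omega)\,d\omega\,dn\,.
\]
The kernel takes the form $\lambda^{3/2}e^{-it}\int
e^{-i\lambda t\omega}q_\lambda(\omega,x-y)\,d\omega$. The amplitude
$q_\lambda$ is smooth and supported in $\frac14\le\omega\le1$. Each of
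its $\omega$-derivatives is bounded uniformly in $\lambda$ and in
$x,y\in\operatorname{supp}A$. After $N$ integrations by parts the
kernel is thus at most $C_N\lambda^{3/2}(\lambda t)^{-N}$ for such
$x,y$. The claim follows by taking the Hilbert--Schmidt norm.
\end{proof}

\begin{lem}[Slow Waves Move Freely]\label{slow}
Let $0<\lambda\le\frac12$, $b\in[\sigma/2,\sigma]$ and
$a\in[-\sigma,b]$. If $b-a\le\eps\lambda^{-9/8}$, then
\[
\bigl\|P_\lambda\bigl(U(b,a)-V(b-a)\bigr)\bigr\|\le C\lambda^{1/20}\,.
\]
\end{lem}

\begin{proof}
We add to a free wave an approximation of its scattered wave, as in
the Lippmann--Schwinger equation. A small imaginary part removes the
singularity at $s=0$. Put $\eta:=\lambda^{7/16}$ and, for
$|s|\le\sigma$,
\[
M(s):=\mu(s)\bigl(1+\mu(s)K+i\eta\bigr)^{-1}\,,\qquad
J(s):=P_\lambda-R_\lambda B\,M(s)\,BP_\lambda\,.
\]
Then $J(s)$ maps $L^2$ into $W^{1,2}$, and
$M'=\mu'(1+i\eta)(1+\mu K+i\eta)^{-2}$. Since $K$ is self-adjoint,
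Lemma \ref{spec}\,(i) gives
\[
\|M(s)\|\le\frac{C}{|s|+\eta}\,,\qquad
\|M'(s)\|\le\frac{C}{(|s|+\eta)^2}\,.
\]
By Lemma \ref{free},
$\|R_\lambda B\|\,\|BP_\lambda\|\le C\lambda^{1/2}$. Hence
\begin{equation}\label{J1}
\sup_{|s|\le\sigma}\|J(s)-P_\lambda\|
+\int_{-\sigma}^{\sigma}\|J'(s)\|\,ds
\le\frac{C\lambda^{1/2}}{\eta}=C\lambda^{1/16}\,.
\end{equation}

Next let $L:=D_0-1+\lambda$, so that $LR_\lambda=1$ and
$\|LP_\lambda\|\le2\lambda$. Using $\mu=(1+\mu K+i\eta)M$ in the last
step, we compute
\begin{align*}
HJ-JD_0&=(L+\mu B^2)J-JL\\
&=B\bigl[\mu-(1+\mu BR_\lambda B)M\bigr]BP_\lambda
+R_\lambda BM\,BP_\lambda\,LP_\lambda\\
&=B\bigl[i\eta+\mu(K-BR_\lambda B)\bigr]M\,BP_\lambda
+R_\lambda BM\,BP_\lambda\,LP_\lambda\,.
\end{align*}
Lemma \ref{free} and $\lambda^{1/2}\le\eta$ now give
\[
\|H(s)J(s)-J(s)D_0\|\le
C\,\frac{(\eta+\lambda^{1/2})\lambda^{3/4}+\lambda^{3/2}}{|s|+\eta}
\le\frac{C\lambda^{19/16}}{|s|+\eta}\,.
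\]
Moreover $\int_a^b(|s|+\eta)^{-1}ds\le C(b-a)\log(1/\lambda)$. Indeed,
if $a\ge\sigma/4$ the integrand is bounded. Otherwise
$b-a\ge\sigma/4$, and the integral is at most
$2\log(1+\sigma/\eta)$. Since $(b-a)/\eps\le\lambda^{-18/16}$, we
obtain
\begin{equation}\label{J2}
\frac1\eps\int_a^b\|H(s)J(s)-J(s)D_0\|\,ds
\le C\lambda^{1/16}\log(1/\lambda)\le C\lambda^{1/20}\,.
\end{equation}

Integrating the $s$-derivative of $U(b,s)J(s)V(s-a)$ yields
\[
J(b)V(b-a)-U(b,a)J(a)=\int_a^bU(b,s)
\Bigl[J'+\frac i\eps(HJ-JD_0)\Bigr]V(s-a)\,ds\,.
\]
Write $U=U(b,a)$ and $V=V(b-a)$, and recall that $V$ commutes with
$P_\lambda$. By (\ref{J1}) and (\ref{J2}),
$\|(U-V)P_\lambda\|\le C\lambda^{1/20}$. The lemma follows, because
the adjoint of $P_\lambda(U-V)$ is $-U^*(U-V)P_\lambda V^*$.
\end{proof}

\section{Proof of Theorem \ref{edge}}\label{proof}

Put
\[
F(s):=(H(s)-1+i)^{-1}\,,\qquad G(s):=(H(s)-1)F(s)=1-iF(s)\,.
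\]
Both operators have norm at most $1$. We follow the two bounded
continuous functions
\[
\rho(s):=\|G(s)\psi_s\|\,,\qquad m(s):=\|AF(s)\psi_s\|\,.
\]
The first measures the spread of the energy around $1$, and the
second the part of the wavefunction near the potential. Since $G(s)$
commutes with $H(s)$,
\[
\partial_s\bigl(U(0,s)G(s)\psi_s\bigr)=U(0,s)G'(s)\psi_s
=i\mu'(s)\,U(0,s)F(s)AF(s)\psi_s\,.
\]
Therefore
\begin{equation}\label{energy}
\rho(s)\le\rho(a)+C\int_a^sm(u)\,du\qquad
\text{for }s_0\le a\le s\le\sigma\,.
\end{equation}

\subsection{Control of $\psi^\eps_s$ up to the Critical Time}
\label{before}

For $a\in[s_0,0)$ let $\Pi(a)$ be the eigenprojector of $H(a)$
belonging to $E(a)$. It has finite rank. The adiabatic theorem with a
gap \cite{kato} states that for each such $a$
\begin{equation}\label{adiabatic}
\lim_{\eps\to0}\|(1-\Pi(a))\psi^\eps_a\|=0\,.
\end{equation}
As our $\mu$ is only $C^1$, we include a proof in the Appendix.

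\begin{lem}[Arrival at the Edge]\label{arrival}
$\lim_{\eps\to0}\rho(0)=0$.
\end{lem}

\begin{proof}
If $s_0=0$, then $\rho(0)=0$. Otherwise let $a\in[s_0,0)$. We have
$\|G(a)\Pi(a)\|\le1-E(a)$. By (\ref{energy}) and (\ref{adiabatic}),
$\limsup_{\eps\to0}\rho(0)\le1-E(a)+C|a|$. Now let $a\uparrow0$.
\end{proof}

\subsection{Control of $\psi^\eps_s$ for Short Times}\label{short}

\begin{lem}[Departure from the Potential]\label{depart}
There are times $b_\eps\in[\sigma/2,\sigma]$ such that
\[
\lim_{\eps\to0}\|(1-P_\lambda)\psi^\eps_{b_\eps}\|=0
\qquad\text{for every }\lambda\in(0,\tfrac12]\,.
\]
\end{lem}

\begin{proof}
Let $h(z):=\max\{0,\,1-|z-1|/\gamma\}$ for $z\in\R$. Then
$|1-h(z)|\le C|z-1|/|z-1+i|$, and so
\begin{equation}\label{tail}
\bigl\|\bigl(1-h(H(a))\bigr)\psi_a\bigr\|\le C\rho(a)\,.
\end{equation}
For $a\in(0,\sigma]$ and $T>0$ put
\[
r_T(a):=\sup_{\|\phi\|\le1}\frac1T\int_0^T
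\|AF(a)\,e^{-itH(a)}\,h(H(a))\phi\|\,dt\,.
\]
This is continuous in $a$ and at most $\|A\|_\infty$. The operator
$AF(a)$ is compact, and by Lemma \ref{spec}\,(ii) the function $h$
vanishes at all eigenvalues of $H(a)$. By the RAGE theorem,
$r_T(a)\to0$ as $T\to\infty$ for each $a$. Dominated convergence
gives $\int_0^\sigma r_T(a)\,da\to0$. Note that no uniformity as
$a\downarrow0$ is needed.

Let $\eps\le1$ and $T:=\eps^{-1/3}$. For $0\le t\le T$ we have
$\|F(a+\eps t)-F(a)\|\le C\eps T$ and, by Duhamel's formula,
\[
\|\psi_{a+\eps t}-e^{-itH(a)}\psi_a\|
\le\frac1\eps\int_a^{a+\eps t}\|H(u)-H(a)\|\,du\le C\eps T^2\,.
\]
Together with (\ref{tail}) this shows
\[
\frac1T\int_0^Tm(a+\eps t)\,dt\le r_T(a)+C\rho(a)+C\eps^{1/3}\,.
\]
Integrate over $a\in(0,s]$, where $s\le\sigma$. As $m$ is bounded,
shifting its argument by $\eps t$ changes its integral by at most
$C\eps T$. Hence
\begin{equation}\label{mean}
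\int_0^sm(a)\,da\le\delta_\eps+C\int_0^s\rho(a)\,da\,,\qquad
\delta_\eps:=\int_0^\sigma r_T(a)\,da+C\eps^{1/3}\to0\,.
\end{equation}
Inserting this into (\ref{energy}) gives
$\rho(s)\le\rho(0)+C\delta_\eps+C\int_0^s\rho(a)\,da$. By Gronwall's
inequality and Lemma \ref{arrival}, $\rho\to0$ uniformly on
$[0,\sigma]$. By (\ref{mean}), also $\int_0^\sigma m(a)\,da\to0$.

Let $b=b_\eps$ minimize $m$ on $[\sigma/2,\sigma]$. Then $m(b)\to0$
and $\rho(b)\to0$. The resolvent identity reads
\[
(D_0-1)(D_0-1+i)^{-1}=G(b)-i\mu(b)(D_0-1+i)^{-1}AF(b)\,.
\]
On the range of $1-P_\lambda$ we have $|D_0-1|\ge\lambda$. Thus
\[
\tfrac\lambda2\,\|(1-P_\lambda)\psi_b\|
\le\|(D_0-1)(D_0-1+i)^{-1}\psi_b\|\le\rho(b)+Cm(b)\to0\,.\qedhere
\]
\end{proof}

\subsection{Control of $\psi^\eps_s$ for Long Times}\label{long}

Let $b=b_\eps$ be as in Lemma \ref{depart} and let
$s_1:=\max\{s_0,-\sigma\}$. As $\eps\to0$, the distance of
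$\psi_{s_1}$ from a fixed finite-dimensional subspace tends to zero.
This is trivial if $s_1=s_0$, and otherwise it is (\ref{adiabatic}).
Since $P_\Lambda\to0$ strongly, it follows that
\begin{equation}\label{initial}
\lim_{\Lambda\to0}\ \limsup_{\eps\to0}\|P_\Lambda\psi_{s_1}\|=0\,.
\end{equation}

Fix $0<\Lambda\le\min\{\lambda_0,\frac12\}$. Sums over $\lambda$ will
run over $\Lambda,\Lambda/2,\Lambda/4,\dots$ The telescoping sum
$\sum_\lambda Q_\lambda$ converges strongly to
$\Theta:=\theta((D_0-1)/\Lambda)P^+$. This is a function of $D_0$
with $P_{\Lambda/2}\le\Theta\le P_\Lambda$.

\medskip\noindent\emph{Recent emission is negligible.}
Put $a_\lambda:=\max\{s_1,\,b-\eps\lambda^{-9/8}\}$. By Lemma
\ref{slow},
\[
\|Q_\lambda\psi_b-Q_\lambda V(b-a_\lambda)\psi_{a_\lambda}\|
\le C\lambda^{1/20}\,.
\]
By Duhamel's formula on $[s_1,a_\lambda]$,
\begin{gather*}
Q_\lambda V(b-a_\lambda)\psi_{a_\lambda}
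=Q_\lambda V(b-s_1)\psi_{s_1}+w_\lambda\,,\\
w_\lambda:=-\frac i\eps\int_{s_1}^{a_\lambda}
\mu(u)\,V(b-u)Q_\lambda A\psi_u\,du\,.
\end{gather*}
For small $\lambda$ we have $a_\lambda=s_1$ and $w_\lambda=0$. So
$w:=\sum_\lambda w_\lambda$ is a finite sum, and $w=P_\Lambda w$.
Summation over $\lambda$ gives
$\|\Theta\psi_b-\Theta V(b-s_1)\psi_{s_1}-w\|\le C\Lambda^{1/20}$.
Hence
\begin{equation}\label{recent}
\|\psi_b-w\|\le\|(1-P_{\Lambda/2})\psi_b\|+\|P_\Lambda\psi_{s_1}\|
+C\Lambda^{1/20}\,.
\end{equation}

\medskip\noindent\emph{Earlier emission does not return.}
If $w_\lambda\ne0$, then $a_\lambda=b-\eps\lambda^{-9/8}$. The
integral defining $w_\lambda$ then contains only microscopic times
$t'=(b-u)/\eps\ge\lambda^{-9/8}$. We use $A=B^2$, the trivial bound
$\|B\psi_u\|\le C$ and Lemma \ref{decay} with $N=14$:
\begin{align*}
\int_0^\infty\|Be^{-itD_0}w_\lambda\|\,dt
&\le C\int_0^\infty\!\int_{\lambda^{-9/8}}^\infty
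\|Be^{-i(t+t')D_0}Q_\lambda B\|\,dt'\,dt\\
&\le C\lambda^{3/2-14}\bigl(\lambda^{-9/8}\bigr)^{-12}=C\lambda\,.
\end{align*}
Since $\mu$ is bounded, Duhamel's formula gives for all $s\ge b$
\begin{equation}\label{cook}
\|U(s,b)w-V(s-b)w\|\le\frac1\eps\int_b^s\|\mu(u)AV(u-b)w\|\,du
\le C\sum_\lambda\lambda\le C\Lambda\,.
\end{equation}
Nothing else about $\mu$ after the time $b$ enters here. In
particular a second passage through criticality needs no separate
treatment.

\medskip\noindent\emph{Conclusion.}
Let $s\ge\sigma$. We have $\psi_s=U(s,b)\psi_b$, and $V(s-b)w$ lies
in the range of $P_{\lambda_0}$. By (\ref{recent}) and (\ref{cook}),
\begin{align*}
\sup_{s\ge\sigma}\|(1-P_{\lambda_0})\psi_s\|
&\le\sup_{s\ge\sigma}\|\psi_s-V(s-b)w\|\\
&\le\|(1-P_{\Lambda/2})\psi_b\|+\|P_\Lambda\psi_{s_1}\|
+C\Lambda^{1/20}\,.
\end{align*}
Let first $\eps\to0$ and then $\Lambda\to0$. By Lemma \ref{depart}
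and (\ref{initial}) the right hand side tends to zero. This proves
Theorem \ref{edge}.\hfill$\square$

\section{Appendix: Proof of (\ref{adiabatic})}

This is the usual commutator argument \cite{kato,ASY}. Fix
$a\in[s_0,0)$. In this section constants may depend on $a$.

Given $s'\in[s_0,a]$, choose a circle which encloses $E(s')$ and no
other point of the spectrum of $H(s')$. For $s$ near $s'$, the Riesz
projector of $H(s)$ for this circle has the rank of $\Pi(s')$, and
its range contains that of $\Pi(s)$. By (b) it equals $\Pi(s)$. It
follows that $\Pi$, the eigenvalue
$E=\operatorname{tr}(H\Pi)/\operatorname{tr}\Pi$ and the reduced
resolvent $S:=(H-E+\Pi)^{-1}-\Pi$ are $C^1$ in norm on $[s_0,a]$.
Differentiating the Riesz integral gives
\[
\Pi'=\mu'X\,,\qquad X:=-SA\Pi-\Pi AS\,.
\]
The operator $Y:=\Pi AS^2-S^2A\Pi$ is $C^1$ in norm and satisfies
$[H,Y]=X$. The functions
$f_\eps(s):=\langle\psi_s,X(s)\psi_s\rangle$ are uniformly bounded,
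and
\[
\partial_s\langle\psi_s,Y\psi_s\rangle
=\frac i\eps f_\eps(s)+\langle\psi_s,Y'\psi_s\rangle\,.
\]
Hence the integral of $f_\eps$ over any subinterval of $[s_0,a]$ is
at most $C\eps$ in modulus. Approximating the continuous function
$\mu'$ uniformly by step functions, we conclude that
\[
\|\Pi(a)\psi_a\|^2-1
=\int_{s_0}^a\partial_s\langle\psi_s,\Pi(s)\psi_s\rangle\,ds
=\int_{s_0}^a\mu'(s)f_\eps(s)\,ds\to0
\]
as $\eps\to0$. This is (\ref{adiabatic}).\hfill$\square$

\end{document}
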